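# Lossless inverse energy transport at any dissipation rate in two-dimensional quantum vortex dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the dissipative point-vortex model have found energy transport to large scales over a narrow range of wavenumbers at weak dissipation, and no appreciable transport at strong dissipation. We prove that the same model, without forcing, supports complete inverse transport at every dissipation rate $\gamma$. We construct solutions in which $N$ vortices, arranged in rows, move all but a vanishing fraction of their kinetic energy to the box scale, across a wavenumber ratio of order $\sqrt N/\ln N$. The flux is constant across this range, frictional losses are negligible, and the conservative interactions carry a share $1/(1+\gamma^2)$ of the energy. Related solutions have a $k^{-5/3}$ range of arbitrary width. For $\gamma>0$, almost every alternating state in the same symmetry class delivers its energy to the box scale in finite time, because a parity constraint protects the energy from friction. The results concern symmetric states, and leave the behaviour of disordered states open.

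## I. INTRODUCTION

In a classical two-dimensional (2D) fluid, turbulence carries energy to large scales through an inertial range with constant negative flux and a $k^{-5/3}$ spectrum [1]. Whether quantized vortices do the same is a central question in two-dimensional quantum turbulence (2DQT). Gross–Pitaevskii simulations with weak damping indicate transport to large scales [2,3], while simulations of a strongly dissipative holographic superfluid were interpreted as showing the opposite [4].

Billam, Reeves, and Bradley [5] addressed this question with a dissipative point-vortex model in which the conservative energy flux can be computed directly. With a few hundred vortices and dissipation rate $\gamma=10^{-5}$, they found a short, nearly lossless range of negative flux. At $\gamma=10^{-1}$ they found no appreciable transport. Chesler and Lucas [6] argued that sufficiently strong drag must make inverse cascades impossible. Later simulations with up to $32\,768$ vortices at $\gamma=10^{-4}$ showed a negative energy flux accompanying an enstrophy cascade [7], and large vortex clusters have been observed experimentally [8].

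Analytic results are scarcer. Novikov and Sedov [9] predicted inverse transfer during the self-similar collapse of three vortices. Nguyen [10] recently proved it for the Navier–Stokes equations, with the same net transfer across a growing number of octaves. In that solution each octave also holds a fixed amount of single-vortex energy, so the *fraction* of energy transferred tends to zero as the range widens. Shnirelman [11] studied conversions between parallel Euler flows of equal energy, but by means of external forces. We know of no earlier proof that unforced dissipative vortex motion can carry a finite fraction of its energy across arbitrarily many octaves.

Here we prove that the model of Ref. [5] can carry essentially all of it, at any $\gamma$. We use parallel rows of vortices with alternating signs. The flow between the rows has a fixed speed and alternates in direction, so moving the rows changes the scale of the flow without changing its energy. We find an explicit collapse of many rows, show that an exact solution follows it, and calculate the spectrum and flux. We then show that for $\gamma>0$ transport to the box scale needs no fine-tuning within the symmetry class. Rows of point vortices are a classical subject [12–14], and their exponentially weak interactions resemble those of kinks in one-dimensional coarsening [15].

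## II. DISSIPATIVE POINT-VORTEX MODEL

Consider a neutral system of $N$ vortices in a periodic square of side $L$. Vortex $l$ has position $z_l=x_l+iy_l$ and circulation $\kappa_l\Gamma$, with $\kappa_l=\pm1$. The model of Ref. [5] is

$$\dot z_l=v_l+w_l,\qquad w_l=-i\gamma_l\kappa_l v_l, \tag{1}$$

where $v_l$ is the velocity induced by the other vortices through the periodic kernel of zero mean [16].

Two rules act at distances comparable to the healing length $\xi$. Opposite vortices are removed when their separation falls to $\xi$. The rate $\gamma_l$ equals $\gamma$ unless a like-signed vortex lies within $10\xi$, in which case it is increased. We use only that $\gamma_l\ge\gamma$ is a bounded Lipschitz function of the positions, as it is in Ref. [5].

Between annihilations the point-vortex energy per unit mass decreases at the rate

$$D=\frac{\Gamma}{L^2}\sum_l\gamma_l|v_l|^2 .$$

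Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are independent of all parameters, including $\gamma$.

## III. LAYERED VORTEX STATES

A *row* consists of $n$ like-signed vortices spaced by $d=L/n$ along $x$. It is specified by the position $z_a$ of one of them. Let $M\ge3$ be odd. A *layered state* consists of $M$ positive rows and the $M$ negative rows obtained from them by the glide reflection

$$\mathcal Gz=-\bar z+iL/2 .$$

Thus $N=2Mn$. Translation by $d$ is a symmetry of the model, and so is $\mathcal G$ combined with reversal of the charges. A layered state therefore remains layered.

We choose units with $d=2\pi$ and $\Gamma=4\pi$. Then $L=2\pi n$, and the mean distance between rows is $S=\pi n/M$. We assume throughout that

$$d>10\xi,\qquad \eta\equiv\frac Mn\ln\frac L\xi\le\frac1{10}. \tag{2}$$

This implies $n\ge20M$ and $S\ge31\ln n$.

An isolated row of charge $\kappa$ at the origin has the velocity field [12]

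$$u_x-iu_y=-i\kappa\cot(z/2)=-\kappa[\operatorname{sgn}y+R(z)].$$

Here $R(z)=2e^{iz}/(1-e^{iz})$ for $y>0$, and $R(-z)=-R(z)$. Let $U(y)$ be the periodic step function of zero mean that jumps by $-2\kappa_a$ at each row. The field

$$u_x-iu_y=U(y)-\sum_b\kappa_bR(z-z_b),$$

summed over all rows and their periodic copies, is doubly periodic and has the correct singularities. Its mean is zero, because $R$ has zero average along $x$. It is therefore the velocity field of the model. A vortex in row $a$ has

$$\bar v_a=U_a-\sum_{b\ne a}\kappa_bR(z_a-z_b), \tag{3}$$

where $U_a$ is the mean of $U$ on the two sides of that row.

Each interval $(y,y+L/2)$ contains $M$ rows, so the sum $Q$ of their charges is odd. The glide symmetry gives $U(y+L/2)=-U(y)$, while the jumps give $U(y+L/2)-U(y)=-2Q$. Hence $U=Q$, and

$$U(y)\ \text{is an odd integer in every layered state.} \tag{4}$$

If the charges alternate with height, then $U=\pm1$ and $U_a=0$. In that case we label the rows upwards by $a\in\mathbb Z$, with $\kappa_a=(-1)^a$ and $z_{a+M}=\mathcal Gz_a$.

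Now divide the rows $1,\dots,M$ into $B$ blocks, each consisting of an odd number of consecutive rows, and repeat this division with period $M$. Gaps within a block are *inner*, and gaps between blocks are *outer*. For the gap below row $a$, put $\zeta_a=e^{i(z_a-z_{a-1})}$ if it is inner and $\zeta_a=0$ if it is outer.

Suppose that all $|\zeta_a|\le\rho\le1/e$, and that the outer gaps have width at least $G$, with $e^{-G}\le\rho$. Summing the geometric series in Eq. (3) gives

$$\bar v_a=2\kappa_a(\zeta_a-\zeta_{a+1}+r_a),\qquad |r_a|\le9\rho^2+4e^{-G}. \tag{5}$$

We introduce a logarithmic time $s$, which decreases as $t$ increases, and unit complex numbers $\nu_a$:

$$e^s=2\sqrt{1+\gamma^2}\,(t_*-t),\qquad \nu_a=\frac{\gamma+i\kappa_a}{\sqrt{1+\gamma^2}} .$$

With a prime denoting $d/ds$, Eq. (1) with $\gamma_l=\gamma$ becomes

$$z_a'=i\nu_ae^s\,\overline{(\zeta_a-\zeta_{a+1}+r_a)} . \tag{6}$$

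For $\gamma=0$ and $r_a=0$, conjugating every second $\zeta_a$ turns this into the Kac–van Moerbeke lattice [17]. We will not need its integrability.

Equation (6) with $r_a=0$ has an explicit solution for every $\gamma$. In a block of $2m+1$ rows with central row $a^*$, let $j_a=a-a^*$ and

$$c_a=\sum_{j=j_a}^{m}j\,\nu_{a^*+j}.$$

The terms $\pm j$ cancel, so $c_a=0$ for the lowest row of the block, that is, on outer gaps. In all cases $c_a-c_{a+1}=j_a\nu_a$.

On an inner gap the sum reduces to one over $j_0\le j\le m$, for some $j_0\ge1$. Its real part is at least $\gamma/\sqrt{1+\gamma^2}$. Its imaginary part is $1/\sqrt{1+\gamma^2}$ times an alternating sum of increasing integers. That sum is nonzero and has the sign $\kappa_{\rm top}$ of the highest row in the block. Therefore

$$1\le|c_a|\le M^2/8,\qquad 0\le\kappa_{\rm top}\arg c_a\le\pi/2 . \tag{7}$$

Define positions within each block, for $1\le a\le M$, by

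$$z^0_{a^*}=ia^*S,\qquad z^0_a-z^0_{a-1}=is-i\ln c_a . \tag{8}$$

Then $\zeta_a=c_ae^{-s}$, and both sides of Eq. (6) equal $ij_a$. Each block contracts like an accordion: all its gaps, of width $s-\ln|c_a|$, close at the same rate.

In Appendix A we prove that the full model has an exact layered solution satisfying

$$|z_a-z^0_a|\le n^{-5},\qquad |z_a'-ij_a|\le n^{-3}, \tag{9}$$

for $s_0\le s\le S-s_0$, where $s_0=12\ln n$. Along it no two vortices are closer than $d$, so neither short-range rule is invoked. We measure its progress by $\sigma=s/S$, which falls from $1-\sigma_0$ to $\sigma_0=s_0/S\le4\eta$.

## IV. SPECTRAL ANALYSIS

The incompressible kinetic energy per unit mass in mode $\mathbf k$ is [5,18]

$$E(\mathbf k)=\frac{\Gamma^2F(k\xi)}{2L^4k^2}\Big|\sum_l\kappa_le^{-i\mathbf k\cdot\mathbf r_l}\Big|^2 . \tag{10}$$

The core factor of Ref. [5] can be written $F(x)=[1-2XI_1(X)K_0(X)]^2$, with $X=x/2\Lambda$ and $\Lambda\approx0.825$. We use only the properties

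$$0\le F\le1,\qquad F(x)\le\frac{C}{1+x^2},\qquad 1-F(x)\le Cx^{3/2}.$$

Let $E$ be the total energy, including the cores. Let $E_K$ be the energy in $0<k\le2\pi K/L$, where $1\le K\le M$. As in Ref. [5], the conservative flux $\Pi_v(K)$ is minus the rate of change of $E_K$ produced by the velocities $v_l$ alone. Negative flux means transport to large scales.

For functions of $y$, we write $\hat f_q$ for the coefficient of $e^{iqy/n}$, $\|f\|$ for the root-mean-square value, and $\mathcal P_K$ for the projection on $|q|\le K$. Parseval's identity gives

$$\|f(\cdot+\ell L)-f\|^2=\sum_q4\sin^2(\pi q\ell)\,|\hat f_q|^2 .$$

For $|q|>K$, the average of $4\sin^2(\pi q\ell)$ over $0<\ell<1/K$ exceeds one. So if $f$ takes the values $0,\pm1$ and has $J$ jumps per period,

$$\sum_{|q|>K}|\hat f_q|^2\le\sup_{0<\ell\le1/K}\|f(\cdot+\ell L)-f\|^2\le\frac{4J}K . \tag{11}$$

Consider any alternating layered state whose gaps are all at least $1$. Only the modes $\mathbf k=(p,q/n)$ with integer $p$ are occupied, and

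$$E(\mathbf k)=\frac{F(k\xi)}{2\pi^2(n^2p^2+q^2)}\Big|\sum_{a=1}^{2M}\kappa_ae^{-i(px_a+qy_a/n)}\Big|^2 .$$

For $p=0$ this equals $\frac12F|\hat U_q|^2$. By Eq. (11), replacing $F$ by one changes the sum over these modes by at most

$$C\sum_q\min(1,|q|/n)^{3/2}|\hat U_q|^2\le CM/n .$$

For $p\ne0$ we bound $F$ by $C/(1+p^2\xi^2)$ and use Poisson summation,

$$\sum_q\frac{e^{iqy/n}}{n^2p^2+q^2}=\frac{\pi}{n|p|}\sum_{l\in\mathbb Z}e^{-|p||y+lL|}.$$

Since the gaps are at least $1$, these modes contain at most

$$\frac{CM}n\sum_{p\ge1}\frac1{p(1+p^2\xi^2)}\le C\eta .$$

Only modes with $p=0$ contribute to $E_K$, because $K<n$. With $E_0=1/2$, or $\Gamma^2/8d^2$ in physical units, we conclude that

$$E=E_0[1+O(\eta)],\qquad E_K=E_0\big[\|\mathcal P_KU\|^2+O(\eta)\big]. \tag{12}$$

We now apply this to the solution (9). Let $W$ equal $U$ on the outer gaps and zero on the inner gaps. There are $2(M-B)$ inner gaps per period, each of width $s+O(\ln M)$. Hence

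$$\|W\|^2=1-\sigma+O(B/M+\eta).$$

Group the inner gaps of each block into adjacent pairs. On the two sides of the row separating a pair, keep strips whose common width is that of the narrower gap. This splits $U-W$ into $U_1+U_2$. The part $U_1$ on the strips has a periodic primitive bounded by $S$, so $\|\mathcal P_KU_1\|\le KS/n=\pi K/M$. The remainder $U_2$ occupies a fraction $O(\eta)$ of the box. Thus

$$\|\mathcal P_K(U-W)\|\le C\big(K/M+\sqrt\eta\big). \tag{13}$$

Writing $\mathcal T(K)=\sum_{|q|>K}|\hat W_q|^2$, we obtain

$$E_K=E_0\Big[1-\sigma-\mathcal T(K)+O\Big(\frac{K+B}M+\sqrt\eta\Big)\Big]. \tag{14}$$

Since $W$ has at most $4B$ jumps, Eq. (11) gives $\mathcal T(K)\le16B/K$.

To find the flux, note that $E_K$ depends only on the heights of the rows, so

$$\Pi_v=-\sum_{a=1}^{2M}(\operatorname{Im}v_a)\,\frac{\partial E_K}{\partial y_a}.$$

Inverting Eq. (1) gives

$$\operatorname{Im}v_a=\frac{\dot y_a+\gamma\kappa_a\dot x_a}{1+\gamma^2}.$$

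By Eq. (9), $|\dot x_a|\le n^{-3}|\dot s|$. Also $|\partial\hat U_q/\partial y_a|=2/L$, so the Cauchy–Schwarz inequality gives $|\partial E_K/\partial y_a|\le2\sqrt{2K}/L$. It follows that

$$\Pi_v(K)=-\frac{\dot E_K}{1+\gamma^2}+O(n^{-2}|\dot\sigma|). \tag{15}$$

Finally, $|v_a|^2=|z_a'|^2\dot s^2/(1+\gamma^2)$, with $|z_a'|\le M/2$ and $|\dot s|=2\sqrt{1+\gamma^2}\,e^{-s}$. Summing over the $2Mn$ vortices bounds the dissipation:

$$D\le M^2e^{-s}|\dot\sigma|\le n^{-10}E_0|\dot\sigma| . \tag{16}$$

## V. RESULTS AND DISCUSSION

*Complete inverse transport.* Take a single block, $B=1$. Equations (12) and (14)–(16) prove the following.

**Result 1.** *For every $\gamma\ge0$, every odd $M\ge3$, and every $n$ satisfying Eq. (2), the model has a solution along which $\sigma$ falls from $1-O(\eta)$ to $O(\eta)$, with the following properties. For $1\le K\le M$ and any two times $t_1<t_2$,*

$$E=E_0[1+O(\eta)],\qquad E_K=E_0[1-\sigma+O(\varepsilon_K)], \tag{17}$$

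$$\int_{t_1}^{t_2}\Pi_v(K)\,dt=-E_0\Big[\frac{\sigma(t_1)-\sigma(t_2)}{1+\gamma^2}+O(\varepsilon_K)\Big], \tag{18}$$

*where $\varepsilon_K=1/K+K/M+\sqrt\eta$. No vortex annihilates, and friction removes at most $n^{-10}E_0$.*

For small $\eta$, the range $1\ll K\ll M$ is therefore a lossless inertial range with constant negative flux. Essentially all the energy starts at wavenumbers above this range and ends below it. At the final time $U$ agrees with a box-scale square wave outside a fraction $O(\eta)$ of the box. The lowest Fourier mode alone then holds a fraction $8/\pi^2+O(\eta)$ of the energy.

The range can cover almost all scales between the mean intervortex distance $L/\sqrt N$ and the box. At fixed $d/\xi$, the choice $M\simeq\sqrt N/\ln N$ gives $\eta=O(1/\ln N)\to0$.

Dissipation affects the leading-order flux (18) only through the factor $1/(1+\gamma^2)$. At $\gamma=0.1$, the strongly dissipative case of Ref. [5], the conservative flux carries 99% of the energy. The remaining share $\gamma^2/(1+\gamma^2)$ also reaches large scales, carried by the frictional velocities $w_l$. The dissipative part of the transfer function thus need not represent a loss. Moreover, at fixed $\gamma$ the ratio of transported to dissipated energy is unbounded as $n\to\infty$.

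*Kolmogorov scaling.* Blocks of unequal sizes produce power-law spectra. We write $f\asymp g$ when $f/g$ lies between two positive constants. Appendix B proves the following, with constants that depend only on $\alpha$.

**Result 2.** *Let $1<\alpha<2$. There are constants $\beta>1$ and $\theta>0$, and block divisions with arbitrarily large $M$, with the following property. For every $\gamma\ge0$, every $n$ satisfying Eq. (2), and all times with $\sigma\le1/2$, the solution (9) obeys*

$$E_{\beta K}-E_K\asymp E_0K^{1-\alpha}\quad\text{for}\quad 1\le K\le\theta\min\big\{M^{2/(1+\alpha)},\ \eta^{-1/(\alpha-1)}\big\}. \tag{19}$$

*In this range Eq. (18) holds with $\varepsilon_K=K^{(1-\alpha)/2}$. The total energy and frictional loss obey the same bounds as in Result 1.*

Equation (19) says that the band-averaged spectrum is proportional to $k^{-\alpha}$. For $\alpha=5/3$, the Kolmogorov slope, a constant negative flux, and negligible dissipation hold together over arbitrarily many decades. Every other slope between $-1$ and $-2$ can accompany the same flux, so the flux does not determine the slope.

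*Direct transport.* Shift every second row of each block by $d/2$, and set $e^s=2\sqrt{1+\gamma^2}\,(t-t_*)$. The inner $\zeta_a$ and $ds/dt$ both change sign. The equations of Appendix A are unchanged except for $r_a\to-r_a$, so Eq. (9) holds again. Equations (17) and (18) now describe $\sigma$ increasing, which is complete transport to small scales. Two states with the same large-scale spectrum, up to the stated errors, can thus have opposite fluxes.

*Typical layered states.* The preceding solutions require chosen offsets between the rows. With friction, the final outcome does not depend on such a choice. Appendix C proves the following, with both short-range rules included.

**Result 3.** *Let $\gamma>0$ and assume Eq. (2). For almost every layered state, with respect to Lebesgue measure on the positions of the positive rows, all rows but two annihilate in finite time.*

The two survivors are $L/2$ apart, so $U$ becomes a box-scale square wave and remains one. Suppose, for example, that the rows initially alternate with $|y_a-aS|\le1$, and that their offsets $x_a$ are independent and uniformly distributed. The pairing argument for Eq. (13) applies to $U$ itself. By Eq. (12), with probability one,

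$$E_K^{\rm initial}\le CE_0\Big(\frac{K^2}{M^2}+\eta\Big),\qquad E_K^{\rm final}=E_0\Big[\frac8{\pi^2}\sum_{\substack{q\le K\\ q\ \rm odd}}\frac1{q^2}+O(\eta)\Big]. \tag{20}$$

The total energy is $E_0[1+O(\eta)]$ in both states. A fraction $1-1/M$ of the vortices is destroyed, but the energy survives and moves to the box scale. The reason is Eq. (4): rows annihilate in pairs together with their images, so $M$ stays odd and $\|U\|\ge1$ at all times. Result 3 does not say how this transfer is divided between $v_l$ and $w_l$.

*Limitations.* All these states are highly symmetric. The solution (9) stays away from collisions, so by continuous dependence Eqs. (17) and (18) persist on an open set of the full $2N$-dimensional phase space. We expect this set to be very small, since a vortex row is unstable to pairing [12].

The transport is also slow. The duration in Result 1 is less than $e^S=(L/\xi)^{\pi/\eta}$, which is a large power of the system size at fixed $\eta$, and Result 3 gives no time bound. In Results 1 and 2 the energy passes directly from thin layers to thick ones, rather than through a scale-local cascade.

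Our results therefore do not conflict with the simulations of Ref. [5], which start from clusters. They show that the absence of transport seen there at strong dissipation depends on the initial state, and is not imposed by the equations of motion.

## VI. CONCLUSIONS

We have proved that the dissipative point-vortex model supports inverse energy transport that is complete, lossless, and of constant flux, over a range that grows almost as $\sqrt N$. This holds at every dissipation rate, and can be accompanied by a $k^{-5/3}$ spectrum. For positive friction, transport to the box scale is the almost certain outcome for alternating layered states.

Any threshold in $\gamma$ above which inverse transport ceases must therefore be a statistical property of an ensemble. Whether disordered ensembles have such a threshold, and whether layered transport survives in the Gross–Pitaevskii equation, remain open.

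## APPENDIX A: EXISTENCE OF THE COLLAPSING SOLUTION

Write $z_a=z_a^0+\delta_a$ for $1\le a\le M$. Put $\epsilon_a=\delta_a-\delta_{a-1}$ on inner gaps and $\epsilon_a=0$ on outer gaps. Vectors carry the Euclidean norm of $\mathbb C^M$. Equation (6) becomes

$$\delta'=A\delta+f(s,\delta), \tag{A1}$$

where

$$(A\delta)_a=\nu_a(\bar c_a\bar\epsilon_a-\bar c_{a+1}\bar\epsilon_{a+1}),$$

$$f_a=i\nu_a\overline{(g_a-g_{a+1}+e^sr_a)},\qquad g_a=c_a(e^{i\epsilon_a}-1-i\epsilon_a).$$

The real-linear map $A$ has growing and decaying modes. We therefore impose conditions at both ends of the interval $[s_0,s_1]$, where $s_1=S-s_0$.

First take $f$ to be a given continuous function of $s$. In each block put $\lambda_a=e^{i\kappa_{\rm top}\pi/4}$, and define

$$\chi_a=(\lambda_a\bar\nu_a)^{1/2}\delta_a,\qquad V=\tfrac12\operatorname{Re}\sum_a\chi_a^2 .$$

Sum by parts within each block and use the sector condition in Eq. (7). This gives

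$$V'\ge\operatorname{Re}\sum_a\lambda_a\bar c_a|\epsilon_a|^2-|\delta||f|\ge\frac1{\sqrt2}\sum_a|c_a||\epsilon_a|^2-|\delta||f| .$$

Impose the $2M$ real conditions $\operatorname{Im}\chi(s_0)=0$ and $\operatorname{Re}\chi(s_1)=0$. Then $V(s_0)=\frac12|\delta(s_0)|^2$ and $V(s_1)\le0$. Let

$$\Delta=\sup|\delta|,\qquad \phi=\int|f|\,ds,\qquad J=\int\sum_a|c_a||\epsilon_a|^2\,ds .$$

Integrating the inequality for $V'$ yields

$$\tfrac12|\delta(s_0)|^2+J/\sqrt2\le\Delta\phi .$$

By Eq. (7), $|A\delta|^2\le\frac12M^2\sum_a|c_a||\epsilon_a|^2$. Hence $\int|A\delta|\,ds\le M\sqrt{S\Delta\phi}$. Integrating Eq. (A1) from $s_0$,

$$\Delta\le\sqrt{2\Delta\phi}+M\sqrt{S\Delta\phi}+\phi\le2M\sqrt{S\Delta\phi}+\phi .$$

Thus $\Delta\le(4M^2S+2)\phi$. Since $\phi\le S\sup|f|$ and $MS=\pi n$,

$$\sup|\delta|\le50n^2\sup|f| . \tag{A2}$$

In particular the homogeneous problem has only the zero solution. There are as many boundary conditions as real unknowns, so the linear problem is uniquely solvable for every $f$.

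Next we bound $f(s,\delta)$ when $|\delta|\le n^{-5}$. We have $|g|\le\frac18M^2|\epsilon|^2\le\frac12M^2n^{-10}$, so the terms in $g$ contribute at most $n^{-8}$.

On inner gaps $|\zeta_a|\le M^2e^{-s}$. An outer gap between blocks of sizes $2m+1$ and $2m'+1$ has width at least

$$(m+m'+1)S-(m+m')s-2n^{-5}\ge S-1,$$

because $\ln|c_a|\ge0$. Equation (5) therefore applies, and

$$e^s|r_a|\le9M^4e^{-s}+4e^{1+s-S}\le10M^4n^{-12}.$$

Using $n\ge20M\ge60$, we find

$$|f|\le n^{-8}+10M^{9/2}n^{-12}\le n^{-7}/50 . \tag{A3}$$

Given a continuous $\tilde\delta$ with $\sup|\tilde\delta|\le n^{-5}$, solve the linear problem with forcing $f(s,\tilde\delta(s))$. By Eqs. (A2) and (A3), this defines a continuous map of that closed ball into itself. Its image is uniformly Lipschitz in $s$, and hence relatively compact. Schauder's theorem provides a fixed point, which solves Eq. (A1).

The fixed point satisfies $|\delta'|\le\frac12M^2n^{-5}+n^{-7}\le n^{-3}$, which proves Eq. (9). All its gaps exceed $s_0-2\ln M\ge10\ln n>d$. Hence $\gamma_l=\gamma$ and no annihilation occurs, as assumed.

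## APPENDIX B: POWER-LAW SPECTRA

Constants in this appendix may depend on $\alpha$. Put $\mu=1/(2-\alpha)>1$. For odd $B$, give block $b=1,\dots,B$ the size $2\lfloor(B/b)^\mu\rfloor+1$. Then $M$ is odd, $M\asymp B^\mu$, and block $b$ has size $\asymp Mb^{-\mu}$.

By Eqs. (8) and (9), the outer gap between blocks of sizes $2m+1$ and $2m'+1$ has width

$$S+(m+m')[S-s+O(\ln M)].$$

For $\sigma\le1/2$ this is $\asymp(m+m')S$. The gap below block $b$ therefore occupies a fraction $\omega_b\asymp b^{-\mu}$ of the box. The function $W$ equals $\pm1$ on these gaps and their glide images, and its sign alternates from one gap to the next.

Let $\mathcal S(\ell)=\|W(\cdot+\ell L)-W\|^2$. Each gap contributes at most $C\min(\omega_b,\ell)$, so

$$\mathcal S(\ell)\le C\sum_b\min(b^{-\mu},\ell)\le C\ell^{\alpha-1}.$$

Conversely, suppose that two successive outer gaps both have $\omega_b>\ell$. The top strip of width $\ell L$ in the lower gap is shifted onto points where $W$ vanishes or has the opposite sign. That strip contributes at least $\ell$ to $\mathcal S$. For $1/M\le\ell\le1/C$ there are $\asymp\ell^{-1/\mu}$ such pairs. Hence $\mathcal S(\ell)\asymp\ell^{\alpha-1}$ in this range.

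Equation (11) now gives $\mathcal T(K)\le CK^{1-\alpha}$. Summing this bound over octaves gives $\sum_{|q|\le K}q^2|\hat W_q|^2\le CK^{3-\alpha}$. Parseval's identity then implies

$$\mathcal S(\ell)\le C\ell^2K^{3-\alpha}+4\mathcal T(K).$$

Take $\ell=\theta_1/K$, with $\theta_1$ a small constant. Since $\alpha-1<2$, the first term on the right is at most half of $\mathcal S(\ell)$. So $\mathcal T(K)\asymp K^{1-\alpha}$ for $K\le\theta_1M$. For a sufficiently large fixed integer $\beta$, it follows that

$$\|(\mathcal P_{\beta K}-\mathcal P_K)W\|^2=\mathcal T(K)-\mathcal T(\beta K)\asymp K^{1-\alpha}.$$

In the range (19), with $\theta$ small, $K/M+\sqrt\eta$ is a small multiple of $K^{(1-\alpha)/2}$. Equations (12) and (13) therefore transfer this estimate from $W$ to the true spectrum. The flux follows from Eqs. (14) and (15), since $B/M\asymp M^{1-\alpha}\le K^{1-\alpha}$.

## APPENDIX C: ALMOST EVERY LAYERED STATE REACHES THE BOX SCALE

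We combine an Earnshaw-type argument with standard methods for convergence and saddle avoidance in gradient-like flows [19,20]. The rows need not alternate here.

Let $z_1,\dots,z_M$ be the positions of the positive rows, on the torus with periods $2\pi$ and $L$. Restricting the Hamiltonian to layered states and dividing by $2n\Gamma$ gives a function $h$ that is real-analytic away from collisions. With $\nabla_a=\partial_{x_a}+i\partial_{y_a}$, we have $v_a=-i\nabla_ah$, and so

$$\dot z_a=-(\gamma_a+i)\nabla_ah,\qquad \dot h\le-\gamma|\nabla h|^2 . \tag{C1}$$

Annihilation occurs when $z_a$ comes within $\xi$ of $\mathcal Gz_b$. Necessarily $b\ne a$, and $z_b$ is equally close to $\mathcal Gz_a$. Both rows and their images disappear, leaving a layered state with $M-2$ in place of $M$.

*Orbits without annihilation converge.* On such an orbit, opposite vortices stay at least $\xi$ apart. Like-signed collisions would send $h$ to $+\infty$. The orbit therefore lies in a compact set on which $h$ is analytic, and $h$ decreases to a limit $h_*$.

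The Łojasiewicz inequality [19] states that every point $z_*$ has a neighbourhood on which $|h-h(z_*)|^\vartheta\le C_*|\nabla h|$, for some $\vartheta<1$ and some $C_*$. Cover the limit set of the orbit by finitely many such neighbourhoods. At late times Eq. (C1) then bounds $|\dot z|$ by a constant times $-d(h-h_*)^{1-\vartheta}/dt$. The orbit has finite length, and converges to a critical point of $h$.

*For $M\ge3$, the Hessian $\mathsf H$ of $h$ always has a negative eigenvalue.* Put $\Psi(z)=\sum_{l\in\mathbb Z}R(z+ilL)$. Equation (3) reads

$$\bar v_a=U_a-\sum_{b\ne a}\Psi(z_a-z_b)+\sum_b\Psi(z_a-\mathcal Gz_b),$$

with

$$\Psi'(z)=-\frac i2\sum_{l\in\mathbb Z}\sin^{-2}\frac{z+ilL}2 .$$

The term $U_a$ is locally constant when the heights are distinct. The resulting derivative formulas extend to equal heights by continuity.

The only dependence of $\bar v_a$ on $\bar z_a$ comes from the row's own image, through $z_a-\mathcal Gz_a=2x_a-iL/2$. Therefore

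$$|\operatorname{tr}\mathsf H|\le2\sum_a|\Psi'(2x_a-iL/2)|\le10Me^{-L/2}.$$

Among the $2M\ge6$ rows, two differ in height by at most $L/6$, modulo $L$. They cannot be a row and its own image. Thus for some $a\ne b$, one of the derivatives

$$\frac{\partial\bar v_a}{\partial z_b}=\Psi'(z_a-z_b),\qquad \frac{\partial\bar v_a}{\partial\bar z_b}=\Psi'(z_a-\mathcal Gz_b)$$

has modulus at least $\frac12\cosh^{-2}(L/12)-10e^{-5L/6}\ge e^{-L/6}$. The operator norm of $\mathsf H$ is at least this large, and so exceeds its trace. Hence $\mathsf H$ is not positive semidefinite.

*The orbits without annihilation form a null set.* Linearize Eq. (C1) at a critical point. For the linear flow, the quantity $V=\delta\cdot\mathsf H\delta$ satisfies

$$\dot V\le-2\gamma|\mathsf H\delta|^2\le-2\gamma\lambda|V|,$$

where $\lambda$ is the smallest nonzero modulus of an eigenvalue of $\mathsf H$. An initially negative $V$ grows exponentially in magnitude. The linearization therefore has an eigenvalue with positive real part.

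Split $\delta=\delta_u+\delta_c$ along the unstable subspace and its spectral complement. Choose norms and $\varkappa>0$ so that the linear flow expands $\delta_u$ at a rate of at least $3\varkappa$, and $\delta_c$ at a rate of at most $\varkappa$. Since $\gamma_a$ is Lipschitz and $\nabla h$ vanishes at the critical point, the nonlinear remainder has Lipschitz constant at most $\varkappa$ in a small enough ball, in the norm $|\delta_u|+|\delta_c|$.

The difference of two orbits in this ball obeys

$$\frac d{dt}\big(|\delta_u|-|\delta_c|\big)\ge2\varkappa\big(|\delta_u|-|\delta_c|\big).$$

If both orbits remain in the ball forever, then $|\delta_u|\le|\delta_c|$. The points that remain therefore lie on a Lipschitz graph of positive codimension, which has measure zero. Countably many such balls cover the critical points. Every convergent orbit remains in one of them after some integer time, and the flow maps preserve null sets. So almost every state with $M\ge3$ undergoes an annihilation in finite time.

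*Induction.* The claim is trivial for $M=1$. Suppose that it holds for $M-2$ outside a null set $Z$.

Consider the hypersurface on which a given pair $(a,b)$ annihilates. Call a point of it exceptional if another pair annihilates simultaneously, or if the remaining coordinates lie in $Z$. By Fubini's theorem the exceptional points have zero surface measure.

The initial states that first annihilate at an exceptional point lie in the image of (exceptional points) $\times$ (times) under the backward flow. This is a locally Lipschitz map between spaces of equal dimension $2M$, so that image is null. Almost every state therefore passes to a state outside $Z$, and ends with one positive and one negative row. This proves Result 3.
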